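\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aff}{\mathrm{Aff}^+}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathbb{P}\mathcal{ML}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Accidental parabolics and the four-point condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leininger proved that the Leininger--Reid surface subgroups of the mapping class group generically admit no Cannon--Thurston map to Thurston's boundary of Teichm\"uller space. We give a short elementary proof that needs no genericity hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g\geq 2$. Veech \cite{veech} found an abelian differential $\omega$ on $S$ whose affine group $\Aff(\omega)$ is a lattice with one cusp, and Leininger and Reid \cite{LR} used it to build closed surface groups inside the mapping class group $\Mod(S)$. They start with a finite index subgroup $G<\Aff(\omega)$ that uniformizes a once-punctured surface of genus $g$. Its peripheral subgroup $G_0$ contains a power of the multitwist in a multicurve $A$. For $h\in\Mod(S)$ centralizing $G_0$, put
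\[
\cG(h,n)=\langle G,\ h^nGh^{-n}\rangle<\Mod(S).
\]

\begin{theorem}[Leininger--Reid \cite{LR}]\label{lr}
Let $h$ centralize $G_0$ and restrict to a pseudo-Anosov class of $S-A$. For all large $n$, the natural map $G*_{G_0}G\to\cG(h,n)$ is an isomorphism, so $\cG(h,n)$ is the fundamental group of a closed surface of genus $2g$.
\end{theorem}

These groups resemble Kleinian surface groups with an accidental parabolic, and \cite[Question 10.1]{LR} asks whether they have a \textbf{Cannon--Thurston map}. Here this means any continuous equivariant map from the Gromov boundary $\partial\cG(h,n)$ to the space $\PML(S)$ of projective measured laminations. Leininger \cite{L} showed that there is none when $n$ is large and $h$ is \emph{generic}, that is, when the stable lamination of $h$ avoids a certain closed set of positive codimension. He left the other $h$ open. We prove his theorem for all $h$ at once.

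\begin{theorem}\label{main}
Let $g\geq2$ and let $h$ be any element as in Theorem \ref{lr}. For all sufficiently large $n$, there is no Cannon--Thurston map $\partial\cG(h,n)\to\PML(S)$.
\end{theorem}

\begin{remark}
The relative boundary considered by Mosher \cite{mosher} is an equivariant quotient of $\partial\cG(h,n)$. So, as observed in \cite{L}, the theorem rules out a map from that boundary too.
\end{remark}

Our starting point is Leininger's obstruction: a lamination in the image of a Cannon--Thurston map must cross parallel cylinders of $\omega$ in proportion to their widths. He applies this in one direction and lets $n\to\infty$, which is where the exceptional set comes from. We apply it to the chords of Veech's polygon, with $n$ fixed. Intersection numbers with these chords behave like distances in a tree, and two quadrilaterals show that the proportions are impossible.

The argument of \cite{L} uses the limit sets of McCarthy and Papadopoulos \cite{MP}, the boundary of a Teichm\"uller disk, train tracks, a convergence theorem of Ivanov \cite{ivanov}, and an analysis of the exceptional set. None of these is needed here. Beyond the standard facts in Section \ref{examples}, we only count crossings and use the intermediate value theorem. The tree property in question is the classical four-point condition \cite{buneman}. For laminations it reflects the dual tree \cite{MS} and is a form of the tropical Ptolemy relation; see \cite{penner}. We prove the case we use.

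Other targets behave better than $\PML(S)$. Durham, Hagen and Sisto \cite{DHS} embed $\partial\cG(h,n)$ equivariantly in their hierarchical boundary of $\Mod(S)$.

\section{The examples and their chords}\label{examples}

Let $q=2g+1$, and let $\Pi$ be a regular $q$-gon whose bottom side is horizontal. Veech's surface is obtained by gluing each side of $\Pi$ to the parallel side of $-\Pi$ by a translation. All the vertices become one point. The map $z\mapsto-z$ induces the hyperelliptic involution $\sigma$, which fixes the midpoints of the sides. Label these midpoints $p_j$, $j\in\mathbb Z/q$, counterclockwise, with $p_0$ at the bottom. If $y_j$ is the height of $p_j$ above $p_0$, then
\[
y_{-j}=y_j,\qquad 0=y_0<y_1<\dots<y_g.
\]

For $i\neq j$, the chord $p_ip_j$ and its image under $\sigma$ form a closed geodesic $c_{i,j}$. Two chords are parallel exactly when their index sums agree in $\mathbb Z/q$. Write $C_k$ for the multicurve formed by the $c_{i,j}$ with $i+j=k$; see Figure \ref{chords}.

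\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}
\draw (-64.286:2) -- (-12.857:2) -- (38.571:2) -- (90:2)
  -- (141.429:2) -- (192.857:2) -- (244.286:2) -- cycle;
\foreach \m/\n in {0/a,1/b,2/c,3/d,-1/e,-2/f,-3/g}{
  \coordinate (\n) at ({-90+51.429*(\m)}:1.802);
  \fill (\n) circle (1.4pt);
  \node at ({-90+51.429*(\m)}:2.2) {$p_{\m}$};}
\draw[dashed] (b)--(e) (c)--(f) (d)--(g);
\draw[very thick] (a)--(b) (e)--(c) (f)--(d);
\draw[gray,very thick] (a)--(e) (b)--(f) (c)--(g);
\end{tikzpicture}
\caption{The chords of $C_0$ (dashed), $C_1$ (black) and $C_{-1}$ (gray) in genus $3$.}\label{chords}
\end{center}
\end{figure}

The multicurve $C_0$ consists of the cores of the $g$ horizontal cylinders. Each of these cylinders has circumference $\lambda=2\cot(\pi/q)$ times its width, so the multitwist in $C_0$ is affine \cite{veech}. As there is only one cusp, we may conjugate $G$ and $h$ by an affine map and assume that $A=C_0$. Let $T$ be whichever of $T_A^{\pm1}$ has derivative $(x,y)\mapsto(x+\lambda y,y)$. The chord $p_0p_{\pm1}$ has direction $(\pm\lambda/2,1)$, so
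\[
T(C_{-1})=C_1.
\]
The group $G_0$ is generated by $T_A^{2q}\sigma$ \cite[Section 2]{L}. Thus $h$ commutes with $T_A^{4q}$, so it preserves $A$, and hence it commutes with $T$ and with $\sigma$.

A \textbf{cylinder multicurve} is an image $C$ of $A$ under $\Aff(\omega)$. By rotating $\Pi$ we see that each $C_k$ is one. The multitwist $T_C$ is affine with parabolic derivative, and some power of it lies in $G$. The surface $S-C$ is connected, because the vertex lies on every boundary component of every cylinder. We write $w_c$ for the width of the cylinder with core $c\subset C$, and $\nu_C=\sum_c w_c\,c$.

We use the following standard facts; see \cite{FLP,thurston}. The space $\PML(S)$ is compact, weighted curves are dense in $\ML(S)$, and the intersection number is continuous and homogeneous. Moreover:
\begin{itemize}
\item[(a)] A nonzero linear form $\alpha$ on $\mathbb R^2$ defines a measured foliation $|\alpha|\in\ML(S)$, depending continuously on $\alpha$. Affine maps act on these through their derivatives. Their projective classes form a circle $\PML(\omega)\cong\mathbb{RP}^1$, parametrized by the direction of the leaves. The direction of a cylinder multicurve $C$ gives $[\nu_C]$. Only countably many directions give laminations with closed leaves.
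\item[(b)] Any two distinct points of $\PML(\omega)$ fill $S$: no nonzero lamination has intersection number zero with both.
\item[(c)] An affine map with hyperbolic derivative is pseudo-Anosov. Its only fixed points in $\PML(S)$ are its two eigendirections, which lie in $\PML(\omega)$.
\item[(d)] Since $h$ is pseudo-Anosov on $S-A$, there are a nonzero $\Lambda\in\ML(S)$ disjoint from $A$ and a number $\rho>1$ with $h^{-1}\Lambda=\rho\Lambda$.
\end{itemize}
Finally, for $s\in\mathbb R$ set $\nu_s=|dx-s\,dy|$. Then $T\nu_s=\nu_{s+\lambda}$ and $\sigma\nu_s=\nu_s$. For each component $a$ of $A$, the number $i(\nu_s,a)$ is the length of $a$.

\section{Twists and parabolic fixed points}

The first lemma is the easiest case of a standard estimate; compare \cite[Proposition 3.4]{FM}.

\begin{lemma}\label{twist}
If the simple closed curves $c$ and $\gamma$ cross exactly once, then for all $\mu\in\ML(S)$ and $k\in\mathbb Z$,
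\[
\bigl|\,i(\mu,T_c^k\gamma)-|k|\,i(\mu,c)\,\bigr|\leq i(\mu,\gamma).
\]
\end{lemma}

\begin{proof}
By density we may take $\mu$ to be a simple closed curve. Put $\mu$, $c$, $\gamma$ and $\gamma'=T_c^k\gamma$ pairwise in minimal position, without triple points, and with the last three in a one-holed torus. The curve $\gamma'$ is homotopic to a loop running once along $\gamma$ and $|k|$ times along $c$, so $i(\mu,\gamma')\leq i(\mu,\gamma)+|k|\,i(\mu,c)$. On the other hand, the oriented smoothing of $\gamma'$ and the reverse of $\gamma$ is an embedded $1$-manifold in the one-holed torus with homology class $\pm k[c]$. It therefore contains at least $|k|$ curves parallel to $c$, which gives $|k|\,i(\mu,c)\leq i(\mu,\gamma')+i(\mu,\gamma)$.
\end{proof}

The next lemma is the obstruction from \cite{L}.

\begin{lemma}\label{ratio}
Suppose that a Cannon--Thurston map $f\colon\partial\cG(h,n)\to\PML(S)$ exists. Let $[\mu]\in h^n\PML(\omega)$, and let $C$ be a cylinder multicurve. Then $i(\mu,c)/w_c$ is the same for all components $c$ of $C$.
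\end{lemma}

\begin{proof}
Each nontrivial element of the surface group $\cG(h,n)$ acts on $\partial\cG(h,n)$ with north--south dynamics. By (c), $f$ sends a fixed point of a hyperbolic element of $G$ into $\PML(\omega)$. The image of $f$ is closed and invariant, and the lattice $G$ acts minimally on $\mathbb{RP}^1$. So the image contains $\PML(\omega)$. Likewise it contains $h^n\PML(\omega)$.

Choose $m\geq1$ with $t=T_C^m\in G$, and let $x^\pm\in\partial\cG(h,n)$ be the fixed points of $t$. Take $z$ with $f(z)\in\PML(\omega)-\{[\nu_C]\}$. Then $z$ is not fixed by $t$, and $t^jf(z)\to[\nu_C]$ as $j\to\pm\infty$. Hence $f(x^+)=f(x^-)=[\nu_C]$, and so $t^j$ drives every point in the image of $f$ to $[\nu_C]$. In particular, there are $r_j>0$ with $r_j\,t^j\mu\to\nu_C$ as $j\to\infty$.

As $S-C$ is connected, some simple closed curve $\gamma$ crosses $c$ once and misses the rest of $C$. We have $r_j\,i(t^j\mu,\gamma)\to i(\nu_C,\gamma)=w_c$, while $i(t^j\mu,\gamma)/(mj)\to i(\mu,c)$ by Lemma \ref{twist}. Thus $i(\mu,c)/w_c=\lim 1/(mjr_j)$, which does not depend on $c$.
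\end{proof}

\begin{remark}
A reader who wants only the generic theorem can stop here and finish as in \cite{L}. Take $C$ to be the cylinder multicurve $B$ of that paper, and $\mu=h^n\nu_B$. By \cite[Theorem A1]{ivanov}, $[\mu]$ tends to the stable lamination of $h$. If Cannon--Thurston maps exist for infinitely many $n>0$, the stable lamination therefore meets the components of $B$ in proportion to their widths. This is precisely Leininger's definition of non-generic. We do not use this remark below.
\end{remark}

\section{The proof}

We will apply Lemma \ref{ratio} to a single lamination, chosen to meet $C_1$ and $C_{-1}$ equally.

\begin{lemma}\label{balance}
Let $R>0$. For every sufficiently large $n$, there is an $s\in\mathbb R$ such that $\mu=h^n\nu_s$ satisfies
\[
i(\mu,C_1)=i(\mu,C_{-1})>R\,i(\mu,A).
\]
\end{lemma}

\begin{proof}
Put $F(s)=i(h^n\nu_s,C_1)$. Since $h$ commutes with $T$, we have $i(h^n\nu_s,C_{-1})=F(s+\lambda)$. As $|s|\to\infty$ we have $\nu_s/|s|\to|dy|=\nu_A$, and $i(h^n\nu_A,C_1)>0$, so $F(s)\to\infty$. Thus $F$ has a minimum at some $s_0$. The function $F(s+\lambda)-F(s)$ is nonpositive at $s_0-\lambda$ and nonnegative at $s_0$, so it has a zero. This gives the equality.

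For the inequality, note that $i(h^n\nu_s,A)$ is the total length $\ell$ of $A$, whatever $n$ and $s$ are. Take $\Lambda$ and $\rho$ from (d). The continuous function $s\mapsto i(\nu_s,\Lambda)$ is positive by (b), and periodic because $T\Lambda=\Lambda$. So it is bounded below by some $\varepsilon>0$. By (b) and the compactness of $\PML(S)$, there is an $M$ with $i(\xi,\Lambda)\leq M\bigl(i(\xi,A)+i(\xi,C_1)\bigr)$ for all $\xi\in\ML(S)$. Therefore
\[
\varepsilon\rho^n\leq i(h^n\nu_s,\Lambda)\leq M\bigl(\ell+F(s)\bigr),
\]
and for large $n$ we get $F(s)>R\ell$ for all $s$.
\end{proof}

\begin{lemma}\label{fourpoint}
Let $\mu=h^n\nu_s$ and $d_{i,j}=i(\mu,c_{i,j})$. These numbers satisfy the triangle inequality. For any four distinct indices $i,j,k,l$, the maximum of the three sums
\[
d_{i,j}+d_{k,l},\qquad d_{i,k}+d_{j,l},\qquad d_{i,l}+d_{j,k}
\]
is attained by at least two of them.
\end{lemma}

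\begin{proof}
Both assertions are closed conditions on $s$, so by (a) we may assume that $\mu$ has no closed leaves. Realize $\mu$ geodesically in a $\sigma$-invariant hyperbolic metric, and note that $\sigma\mu=\mu$. Lift $\mu$ to $\mathbb H^2$, choose one lift of $\Pi$, and let $P_i$ be its point over $p_i$. The half-turn $\sigma_i$ about $P_i$ is a lift of $\sigma$, so it preserves the lifted lamination. The deck transformation $\sigma_j\sigma_i$ represents $c_{i,j}$. Its axis passes through $P_i$ and $P_j$, and has $[P_i,P_j]\cup\sigma_j[P_i,P_j]$ as a fundamental segment. Hence $d_{i,j}$ is twice the measure of the set of leaves separating $P_i$ from $P_j$. The leaves through the points $P_i$ have measure zero and can be ignored, and the triangle inequality follows.

Now consider four of the points. A leaf that separates one of them from the other three contributes equally to the three sums. A leaf that splits them into two pairs contributes nothing to the sum given by those pairs, and equally to the other two sums. Two leaves that split them into pairs in different ways would cross, so at most one such splitting occurs.
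\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta=y_g-y_{g-1}$. Take $n$ large enough for Theorem \ref{lr} and for Lemma \ref{balance} with $R=y_g/(2\delta)$, and let $\mu$ be the lamination that the lemma provides. Suppose that a Cannon--Thurston map exists.

For $k\neq0$, the widths of the cylinders of $C_k$ are proportional to the lengths of the corresponding chords, and hence to the heights that these chords span. So Lemma \ref{ratio} gives numbers $K_k\geq 0$ with
\[
d_{i,j}=K_{i+j}\,|y_i-y_j|\qquad\text{whenever } i+j\neq0.
\]
The chords of $C_1$ span the heights $y_1-y_0,\dots,y_g-y_{g-1}$, as do those of $C_{-1}$. Thus $i(\mu,C_{\pm1})=K_{\pm1}y_g$. By the choice of $\mu$, we can rescale it so that
\begin{equation}\label{normal}
K_1=K_{-1}=1\qquad\text{and}\qquad i(\mu,A)<2\delta.
\end{equation}

Every $p_k$ lies on one of the two zigzags $p_0,p_1,p_{-2},p_3,\dots$ and $p_0,p_{-1},p_2,p_{-3},\dots$, which climb along chords of $C_1$ and $C_{-1}$. The triangle inequality then gives $K_ky_k=d_{0,k}\leq y_k$, so
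\begin{equation}\label{upper}
K_k\leq1\qquad\text{for all }k\neq0.
\end{equation}

Apply Lemma \ref{fourpoint} to the four highest points, with indices $\pm g$ and $\pm(g-1)$. Since $2g-1=-2$ in $\mathbb Z/q$, the three sums are
\begin{align*}
d_{g,-g}+d_{g-1,1-g}&\leq i(\mu,A)<2\delta,\\
d_{g,1-g}+d_{-g,g-1}&=2\delta,\\
d_{g,g-1}+d_{-g,1-g}&=(K_{-2}+K_2)\,\delta.
\end{align*}
The last two must be equal, so $K_2=1$ by \eqref{upper}.

Now apply the lemma to the indices $-1,0,1,2$. The curve $h^{-n}(c_{1,-1})$ is a component of $A$, so $d_{1,-1}>0$. By \eqref{normal} and \eqref{upper}, the three sums are
\begin{align*}
d_{0,2}+d_{1,-1}&=y_2+d_{1,-1}>y_2,\\
d_{0,1}+d_{-1,2}&=y_1+(y_2-y_1)=y_2,\\
d_{0,-1}+d_{1,2}&=y_1+K_3(y_2-y_1)\leq y_2.
\end{align*}
The maximum is attained only once, contradicting Lemma \ref{fourpoint}.
\end{proof}

\end{document}
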